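\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\ga}{\boldsymbol\gamma}
\newcommand{\la}{\boldsymbol\lambda}

\title{A short proof of the multivariable Schur-Horn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Massey and Ravichandran that joint
majorization describes the diagonals of a commuting hermitian tuple in a type
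II$_1$ factor, when the tuple and the diagonal have finite spectrum. The proof
rests on one explicit formula and a maximality argument, and needs only the
spectral theorem and comparison of projections. As an application of the method,
we show that it is enough for one of the two tuples to have finite spectrum.
In particular, we prove their multivariable carpenter conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Schur and Horn, a real vector is the diagonal of a hermitian
matrix in some orthonormal basis exactly when it is majorized by the list of
eigenvalues. In a type II$_1$ factor, the role of the diagonal is played by the
conditional expectation onto a masa. The corresponding theorem for one hermitian
operator was conjectured by Arveson and Kadison \cite{AK} and proved by
Ravichandran \cite{Rav}. For several commuting hermitians, majorization no longer
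suffices in matrix algebras \cite{Arv}. Massey and Ravichandran \cite{MR} showed
that type II$_1$ factors behave better, and the purpose of this paper is to give
a simpler proof of their result.

\begin{remark}[Notation]
Throughout, $\M$ is a type II$_1$ factor with normalized trace $\tau$, $\A$ is a
masa in $\M$, and $E$ is the trace preserving conditional expectation onto $\A$.
Separability is not assumed. Bold letters stand for tuples, on which maps and
products act entrywise. The spectrum of a commuting tuple is its joint spectrum.
A \emph{partition} of a projection is a finite or countable family of mutually
orthogonal projections that add up to it.
\end{remark}

\begin{definition}[Joint majorization]
A linear map $D:\M\to\M$ is \emph{doubly stochastic} if it is positive, unital and
trace preserving. For $\bA,\bS\in\M^n$, we write $\bA\prec\bS$ if $\bA=D(\bS)$ for
such a map.
\end{definition}

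If $U$ is a unitary, then $E(U\cdot U^*)$ is doubly stochastic, so
$E(U\bS U^*)\prec\bS$. The main theorem of \cite{MR} is the following converse.

\begin{theorem}[Massey and Ravichandran]\label{main}
Suppose that $\bA\in\A^n$ and $\bS\in\M^n$ are commuting hermitian tuples, both
with finite spectrum. If $\bA\prec\bS$, then some unitary $U\in\M$ satisfies
\[E(U\bS U^*)=\bA\,.\]
\end{theorem}

As in \cite{MR}, the heart of the matter is the scalar case, say
$\bA=\tau(\bS)=0$. Our observation is that it suffices to find one operator
$V\neq0$ with $V^*\bS V=0$, provided that we do so without using commutativity or
finiteness of the spectrum. The one remaining hypothesis, trace zero, passes to
the corner complementary to the range of $V$, so Zorn's lemma does the rest.
Since $V$ need not be a partial isometry and its range may be as small as we
like, it is easy to write down: see Eq.~\eqref{V}.

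The method also gives the next two results, which play no part in the proof of
Theorem \ref{main}. The second was conjectured in \cite[Section 1]{MR}, and we know
of no earlier proof.

\begin{theorem}\label{either}
Theorem \ref{main} remains true if only one of $\bA$ and $\bS$ is assumed to have
finite spectrum.
\end{theorem}

\begin{theorem}[The multivariable carpenter theorem]\label{carp}
Given positive contractions $A_1,\dots,A_n\in\A$, there are commuting projections
$P_1,\dots,P_n\in\M$ with $E(P_k)=A_k$ for all $k$. If $\sum_kA_k=I$, they can be
chosen to form a partition of $I$.
\end{theorem}

\subsection{Earlier approaches}

The scalar case is proved in \cite[Section 3.1]{MR} by a double induction on the
number of points in the spectrum. That argument maintains a relation of
``resemblance'' between tuples along chains of rotations, obtains the right
diagonal on at least a third of the remaining corner at each stage, and passes to
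a strong limit of unitary conjugates. None of these steps is needed here. In
independent work, Kennedy and Skoufranis \cite{KS} proved an approximate
multivariable carpenter theorem. They obtained exact versions for finite spectra
when the values are rational or the masa is totally complementable.

The scalar case also follows from a later theorem of Wen, Fang and Yao
\cite[Theorem 3.1]{WFY}, which gives Proposition \ref{scalar} below with a
\emph{finite} partition. Thus the statement of that proposition is not new. Their
proof, however, rests on the one variable theorem of Cao, Fang and Yao \cite{CFY},
which requires a long analysis of finite sums of projections. Countable partitions
are enough for diagonals, and for these we need no one variable theorem: our
induction starts from the empty tuple.

Several of our ingredients have precedents. The reduction to the scalar case is
that of \cite{MR}. Induction on the number of operators, with off-diagonal blocks
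removed by passing to subprojections, is used in \cite{WFY}. Lemma \ref{count} is
the tracial form of a standard device for joint numerical ranges (see
\cite[Section 2]{AA}). Wang \cite[Section 3]{Wang} combines it with a maximality
argument in an application of the theorem of \cite{WFY}. Our exhaustion is
modelled on the familiar proof that a matrix of trace zero has zero diagonal in
some orthonormal basis.

\subsection{Outline of the paper}

Section \ref{secmaj} records the one consequence of majorization that we use.
Theorem \ref{main} is proved in Sections \ref{secscalar} and \ref{secexact}.
The rest of the paper consists of applications. Section \ref{secgen} treats tuples
$\bS$ with arbitrary spectrum and recovers the approximate Schur-Horn theorem of
\cite{MR}. Section \ref{seccarp} treats diagonals with arbitrary spectrum.

\section{Joint majorization and partitions of the identity}\label{secmaj}

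We use the following textbook facts freely. Nonzero corners of $\M$ are type
II$_1$ factors. A projection in $\M$ (or in $\A$) has a partition in $\M$ (or in
$\A$) with any prescribed nonnegative traces that have the correct sum.
Projections of equal trace are equivalent, so two partitions of $I$ with matching
traces are conjugate by a unitary.

The \emph{mean} of a tuple $\bS$ on a nonzero projection $R$ is the scalar tuple
$\tau(\bS R)/\tau(R)$.

\begin{proposition}\label{split}
Let $\bA\prec\bS$ be as in Theorem \ref{main}, and write
$\bA=\sum_{j=1}^m\be_jQ_j$, where $\be_j\in\R^n$ and the nonzero projections
$Q_j\in\A$ partition $I$. Then there is a partition $R_1,\dots,R_m$ of $I$ such that
$\tau(R_j)=\tau(Q_j)$ and $\bS$ has mean $\be_j$ on $R_j$.
\end{proposition}

\begin{proof}
Let $\bS=\sum_i\al_iP_i$ be the spectral decomposition, and let $D$ be doubly
stochastic with $D(\bS)=\bA$. Partition each $P_i$ into projections $P_{ij}$ with
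$\tau(P_{ij})=\tau(D(P_i)Q_j)$, and put $R_j=\sum_iP_{ij}$. Then
$\tau(R_j)=\tau(D(I)Q_j)=\tau(Q_j)$ and
$\tau(\bS R_j)=\tau(D(\bS)Q_j)=\be_j\,\tau(Q_j)$.
\end{proof}

\section{Schur-Horn theorems for tuples in type II$_1$ factors}

\subsection{Scalar diagonals}\label{secscalar}

The operators in this subsection need not commute, and their spectra are
arbitrary.

\begin{proposition}\label{scalar}
Let $\bS\in\M^n$ be a hermitian tuple with mean $\la$ on a nonzero projection $R$.
Then $R$ has a partition $(P_l)$ such that $P_l\,\bS\,P_l=\la P_l$ for all $l$.
\end{proposition}

We will need a dimension count.

\begin{lemma}\label{count}
Let $\bX\in\M^n$ and let $G,H\in\M$ be projections. There is a projection $H'\le H$
with $H'\bX G=0$ and $\tau(H')\ge\tau(H)-n\,\tau(G)$.
\end{lemma}

\begin{proof}
The range projection of each $HX_iG$ lies under $H$ and has trace at most
$\tau(G)$. Subtract the join of these $n$ projections from $H$.
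\end{proof}

\begin{proof}[Proof of Proposition \ref{scalar}]
We use induction on $n$, for all type II$_1$ factors at once. The case $n=0$ is
trivial. For $n\ge1$, it is enough to prove the following.

\medskip
\noindent\textbf{Claim.} \emph{If $\bX$ is a hermitian $n$-tuple of trace zero in a
type II$_1$ factor, then $P\bX P=0$ for some projection $P\ne0$ in that factor.}
\medskip

Indeed, take a maximal family of mutually orthogonal nonzero projections
$P_l\le R$ with $P_l\bS P_l=\la P_l$. It is countable, because $\tau$ is finite and
faithful. If $R'=R-\sum_lP_l$ were nonzero, the Claim would apply in $R'\M R'$ to
the trace zero tuple $R'\bS R'-\la R'$, contradicting maximality.

To prove the Claim, use the induction hypothesis to find a partition $(F_j)$ of
$I$ with $F_jX_iF_j=0$ for all $j$ and all $i<n$. The hermitian operator
$Y=\sum_jF_jX_nF_j$ has trace zero and commutes with every $F_j$. If $Y=0$, any
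nonzero $F_j$ will do. Otherwise, for some $\delta>0$, the spectral projections of
$Y$ for $[\delta,\infty)$ and $(-\infty,-\delta]$ are both nonzero. Multiplying each
of them by a suitable $F_j$ gives nonzero, mutually orthogonal projections $G$ and
$H$ with
\[
GX_iG=HX_iH=0\quad(i<n),\qquad GX_nG\ge\delta G,\qquad HX_nH\le-\delta H\,.
\]
These relations pass to subprojections. Shrink $G$ so that
$0<(n+1)\tau(G)\le\tau(H)$. By Lemma \ref{count}, we can then shrink $H$ so that
$H\bX G=0$ and $\tau(H)=\tau(G)$. Choose $W$ with $W^*W=G$ and $WW^*=H$, and set
\begin{equation}\label{V}
V=(GX_nG)^{-1/2}+(-HX_nH)^{-1/2}\,W\,,
\end{equation}
with the inverses taken in the corners of $G$ and $H$. As $H\bX G=G\bX H=0$, there
are no cross terms in $V^*X_iV$. The other two terms vanish when $i<n$, while
\[V^*X_nV=G-W^*HW=0\,.\]
Hence the range projection $P$ of $V$ satisfies $P\bX P=0$. It is nonzero, since
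$GV=(GX_nG)^{-1/2}\neq0$.
\end{proof}

\subsection{Finite spectra: the exact theorem}\label{secexact}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\be_j$, $Q_j$ and $R_j$ be as in Proposition \ref{split}. By Proposition
\ref{scalar}, each $R_j$ has a partition $(R_{jl})_l$ with
$R_{jl}\bS R_{jl}=\be_jR_{jl}$. Partition $Q_j$ into projections $Q_{jl}\in\A$ with
$\tau(Q_{jl})=\tau(R_{jl})$, and choose a unitary $U$ with $UR_{jl}U^*=Q_{jl}$ for
all $j,l$. Then
\[
E(U\bS U^*)\,Q_{jl}=E(Q_{jl}\,U\bS U^*\,Q_{jl})=\be_jQ_{jl}=\bA\,Q_{jl}\,.
\]
Summing over $j$ and $l$ gives $E(U\bS U^*)=\bA$.
\end{proof}

\subsection{General spectra: the approximate theorem}\label{secgen}

The spectrum of $\bS$ mattered only in Proposition \ref{split}. To extend that
proposition we use the Dvoretzky-Wald-Wolfowitz form of Lyapunov's theorem
\cite{DWW}: if $h_1,\dots,h_m$ are nonnegative measurable functions with sum $1$ on
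a nonatomic probability space $(\Omega,\mu)$, and $f_0,\dots,f_n$ are real
integrable functions, then there is a measurable partition
$\Omega_1,\dots,\Omega_m$ with $\int_{\Omega_j}f_i\,d\mu=\int f_ih_j\,d\mu$ for all
$i,j$.

\begin{proof}[Proof of Theorem \ref{either} when $\bA$ has finite spectrum]
Write $\bA=D(\bS)=\sum_j\be_jQ_j$ as before. Identify a masa containing $\bS$ with
$L^\infty(\Omega,\mu)$, where the nonatomic measure $\mu$ represents $\tau$. On this
masa, the positive functionals $X\mapsto\tau(D(X)Q_j)$ add up to $\tau$, so they
have densities $h_j\ge0$ with sum $1$. Apply the theorem just quoted to
$1,S_1,\dots,S_n$. The projections $R_j=1_{\Omega_j}$ satisfy the conclusion of
Proposition \ref{split}, and the proof in Section \ref{secexact} applies unchanged.
\end{proof}

This case is treated in \cite[Section 3.4]{MR} under an extra hypothesis on the
masa, and with the closure of the unitary orbit in place of the orbit. It yields
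the approximate theorem of \cite{MR} at once.

\begin{corollary}[Massey and Ravichandran]
If $\bS\in\M^n$ is a commuting hermitian tuple, then the norm closure of
$\{E(U\bS U^*):U\in\M\text{ unitary}\}$ is $\{\bA\in\A^n:\bA\prec\bS\}$.
\end{corollary}

\begin{proof}
Suppose $\bA\in\A^n$ and $\bA\prec\bS$. The conditional expectations of $\bA$ onto
suitable finite dimensional unital $*$-subalgebras of $\A$ converge to $\bA$ in
norm. They have finite spectrum and are majorized by $\bS$, so each has the form
$E(U\bS U^*)$. Conversely, if $E(U_k\bS U_k^*)\to\bA$, then any point-weak$^*$
cluster point of the maps $E(U_k\cdot U_k^*)$ is doubly stochastic and sends $\bS$
to $\bA$.
\end{proof}

\section{The multivariable carpenter theorem}\label{seccarp}

Proposition \ref{scalar} and Lemma \ref{count} also produce diagonals with
arbitrary spectrum. The idea of mixing scalar compressions with operator
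coefficients is familiar from Bourin's pinching theorem in
$\mathcal B(\mathcal H)$ \cite{Bou}. In a finite factor we must also control what
is left over.

Fix hermitian tuples $\bS\in\M^n$ and $\bA\in\A^n$, and a number
$0<\eta\le\frac1{2n}$. All means below are means of $\bS$. Note that a nonzero
projection can be divided, in any prescribed positive proportions, into
projections with the same mean: divide each $P_l$ of Proposition \ref{scalar} in
those proportions (compare \cite[Lemma 4.1]{Wang}).

\begin{definition}
A pair of nonzero projections $(R,Q)\in\M\times\A$ is \emph{admissible} if there are
a partition $R_1,\dots,R_n$ of $R$, with means $\la_1,\dots,\la_n$, and operators
$B_1,\dots,B_n\in\A Q$ such that
\[
B_k\ge\eta Q,\qquad\tau(B_k)=\tau(R_k),\qquad\sum_kB_k=Q,\qquad
\sum_k\la_kB_k=\bA Q\,.
\]
A \emph{partial solution} is a partial isometry $V\in\M$ with $V^*V\in\A$ and
$E(V^*\bS V)=\bA V^*V$.
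\end{definition}

An admissible pair satisfies $\tau(R)=\tau(Q)$ and $\tau(\bS R)=\tau(\bA Q)$. If
partial solutions $V_l$ have mutually orthogonal initial projections $Q_l$ and
mutually orthogonal final projections, then $V=\sum_lV_l$ is a partial solution,
because $E(V^*\bS V)Q_l=E(V_l^*\bS V_l)=\bA Q_l$.

\begin{lemma}\label{step}
Let $c=\eta/(2n^2)$. For every admissible pair $(R,Q)$ there is a partial solution
$V\in R\M Q$ such that $\tau(V^*V)=c\,\tau(Q)$ and $(R-VV^*,\,Q-V^*V)$ is a sum of
finitely many admissible pairs.
\end{lemma}

\begin{proof}
\textbf{Step 1: making the $B_k$ nearly scalar.} Partition $Q$ into finitely many
nonzero $Q^j\in\A$ so that the spectrum of each $B_kQ^j$ in $\A Q^j$ has diameter at
most $\eta^2/2$. Divide $R_k$ into projections $R_k^j$ of mean $\la_k$ and trace
$\tau(B_kQ^j)$. The pairs $(\sum_kR_k^j,Q^j)$ are admissible and can be treated
separately. So we may assume that the spectrum of each $B_k$ in $\A Q$ has diameter
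at most $\eta^2/2$.

\medskip
\noindent\textbf{Step 2: the partial solution.} Put $s=\eta\,\tau(Q)/2$. Since
$\tau(R_k)\ge2s$, there are mutually orthogonal $F_k,G_k\le R_k$, both of trace $s$
and mean $\la_k$. Proposition \ref{scalar} gives partitions $(G_{kl})_l$ of the
$G_k$ with $G_{kl}\bS G_{kl}=\la_kG_{kl}$. Passing to a common refinement of the $n$
lists of traces, we may assume that $\tau(G_{kl})=s_l$ does not depend on $k$.
Choose mutually orthogonal projections $Q_l\in\A Q$ with $\tau(Q_l)=s_l/n^2$.

Fix $l$. Choose successively projections $H_k\le G_{kl}$ of trace $s_l/n^2$ with
\[H_k\,\bS\,(H_1+\dots+H_{k-1})=0\,,\qquad 1\le k\le n\,.\]
Lemma \ref{count} allows this, since $s_l-n(k-1)s_l/n^2\ge s_l/n^2$. Take $W_k$ with
$W_k^*W_k=Q_l$ and $W_kW_k^*=H_k$, and put $V_l=\sum_kW_kB_k^{1/2}$. Then
\[
V_l^*V_l=\sum_kB_kQ_l=Q_l\,,\qquad V_l^*\bS V_l=\sum_k\la_kB_kQ_l=\bA Q_l\,,
\]
and $V_lV_l^*\le\sum_kG_{kl}$. Thus $V=\sum_lV_l\in R\M Q$ is a partial solution with
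$\tau(V^*V)=s/n^2=c\,\tau(Q)$, and $VV^*$ is orthogonal to every $F_k$.

\medskip
\noindent\textbf{Step 3: the remainder is admissible.} The projections
$R'=R-VV^*$ and $Q'=Q-V^*V$ have the same trace $t$, and
$\tau(\bS R')=\tau(\bA Q')$. Since $ns\le\tau(Q)/4$, the projection $R'-\sum_kF_k$ is
nonzero. Let $\ga$ be its mean, and divide it into projections $K_1,\dots,K_n$ of
equal trace and mean $\ga$. The projections $R'_k=F_k+K_k$ partition $R'$, have
trace $t/n$, and have means
\[
\la'_k=\theta\la_k+(1-\theta)\ga\,,\qquad\text{where }\ \theta=ns/t\ge\eta/2\,.
\]
Define
\[
C_k=B_kQ'-\frac{\tau(B_kQ')}{t}\,Q'\,,\qquad B'_k=\frac1n\,Q'+\frac1\theta\,C_k\,.
\]
By Step 1, $\|C_k\|\le\eta^2/2$, so $B'_k\ge(\frac1n-\eta)Q'\ge\eta Q'$. Since
$\tau(C_k)=0$ and $\sum_kC_k=0$, we have $\tau(B'_k)=\tau(R'_k)$, $\sum_kB'_k=Q'$ and
\begin{align*}
\sum_k\la'_kB'_k&=\frac1n\sum_k\la'_kQ'+\sum_k\la_kC_k\\
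&=\frac{\tau(\bS R')}{t}\,Q'+\bA Q'-\frac{\tau(\bA Q')}{t}\,Q'=\bA Q'\,.
\end{align*}
Hence $(R',Q')$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carp}]
Suppose first that $\sum_kA_k=I$ and that every $A_k$ is invertible. Choose
$0<\eta\le\frac1{2n}$ with $A_k\ge\eta I$ for all $k$, and let $\bS=(R_1,\dots,R_n)$
be a partition of $I$ with $\tau(R_k)=\tau(A_k)$. The pair $(I,I)$ is admissible,
with $B_k=A_k$ and with the $\la_k$ forming the standard basis of $\R^n$. Apply
Lemma \ref{step} to it, then to each of the admissible pairs left over, and so on.
After $m$ rounds, the remainder has trace $(1-c)^m$. The sum $V$ of all the partial
solutions obtained is therefore a unitary with $E(V^*\bS V)=\bA$. Take
$P_k=V^*R_kV$.

Next suppose only that $\sum_kA_k=I$. The spectral theorem gives a countable
partition of $I$ into nonzero $Q\in\A$ such that each $A_kQ$ is either zero or
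invertible in $\A Q$. Apply the first case to the nonzero entries in each $Q\M Q$,
use the zero projection for the others, and add the results.

Finally, for arbitrary positive contractions, the positive operators
\[
A_J=\prod_{k\in J}A_k\prod_{k\notin J}(I-A_k)\,,\qquad J\subseteq\{1,\dots,n\},
\]
add up to $I$. Choose a partition $(P_J)$ of $I$ with $E(P_J)=A_J$. The projections
$P_k=\sum_{J\ni k}P_J$ commute and satisfy $E(P_k)=A_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{either} when $\bS$ has finite spectrum]
Let $\bS=\sum_i\al_iP_i$ be the spectral decomposition, and let $\bA=D(\bS)$ with
$D$ doubly stochastic. Theorem \ref{carp} gives a partition $(P'_i)$ of $I$ with
$E(P'_i)=E(D(P_i))$. Then $\tau(P'_i)=\tau(P_i)$, so there is a unitary $U$ with
$UP_iU^*=P'_i$ for all $i$. Hence $E(U\bS U^*)=E(D(\bS))=\bA$.
\end{proof}

We close with two limits of these results. The finite spectrum hypothesis cannot
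be dropped for both tuples at once, as the example in \cite[Section 1.1]{MR} shows.
Also, the maximality argument produces only a countable partition, so it does not
recover the finiteness assertion of \cite{WFY}.

\end{document}
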